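\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bl}{\mathfrak{b}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\qdet}{\operatorname{qdet}}
\newcommand{\rat}{\mathrm{rat}}

\begin{document}
\title{The blocks of the twisted Yangians of type A}
\author{Claude}
\date{Autonomous unpublished manuscript}
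\maketitle

\begin{abstract}
We classify the blocks of the category of finite dimensional modules over the twisted Yangians of types AI, AII and AIII.
\end{abstract}

\section*{Introduction}

The orthogonal and symplectic twisted Yangians were introduced by G.~Olshanski \cite{Ol}. The reflection algebras go back to the work of E.~Sklyanin \cite{Sk} on integrable systems with a boundary. Together they provide a coideal subalgebra $B$ of the Yangian $Y(\gl_N)$ for each of the symmetric pairs $(\gl_N,\mathfrak{o}_N)$, $(\gl_N,\mathfrak{sp}_N)$ and $(\gl_N,\gl_k\oplus\gl_l)$. The finite dimensional simple $B$-modules were classified by A.~Molev \cite{Mo1} in the first two cases, and by A.~Molev and E.~Ragoucy \cite{MR} in the third. The category of finite dimensional $B$-modules is not semisimple, so one would next like to know its blocks.

This question has been answered for several related algebras. The blocks of quantum affine algebras were found by P.~Etingof and A.~Moura \cite{EM} and by V.~Chari and A.~Moura \cite{CM}; see also \cite{KKOP}, and \cite{KLLPW} for shifted Yangians. At the level of Lie algebras, twisted loop algebras are treated in \cite{Se} and equivariant map algebras in \cite{NS}. We know of no such classification for a twisted Yangian. Here we give one for all three families above and all $N\geq 2$. The twisted Yangians of types B, C, D and the $q$-analogues are not treated.

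Our main result is Theorem \ref{thm:main}. It says that two finite dimensional simple $B$-modules lie in the same block if and only if
\begin{enumerate}
\item they have the same central character,
\item the ratio of their highest weights is a rational function of the spectral parameter, and
\item their weights are congruent modulo the restriction of the root lattice of $\gl_N$.
\end{enumerate}
Condition (2) plays the part of the elliptic central character of \cite{EM}. Condition (3) detects a class of order two which appears for even $N$ and which the other conditions do not see. We also parametrise the blocks, in terms of an abacus with an action of the infinite dihedral group.

Both directions of the proof rest on one observation (Lemma \ref{lem:dense}): the image of $B$ on the tensor product of a generic vector representation with an \emph{arbitrary} finite dimensional $B$-module is as large as it can be. For restrictions of Yangian modules, generic irreducibility was studied by A.~Mudrov \cite{Mu}, and A.~Appel and B.~Vlaar \cite{AV} proved it for quantum affine symmetric pairs. The endomorphisms of a generic restriction are computed in \cite[Proposition 5.1]{UK}. The way in which we deduce rationality in Proposition \ref{prop:rational} is the one used for $K$-matrices in \cite{AV,UK}. We apply it to non-split extensions, and this is what yields a block invariant. The use of highest weights modulo a lattice of $\ell$-roots comes from \cite{CM}.

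Sections 1--3 contain background: blocks in Section 1, the Yangian in Section 2 and the twisted Yangians in Section 3. In Section 4 we specialise from a generic parameter to show that tensor products define an action of an abelian group $\Gamma$ on the set of blocks. Section 5 proves that conditions (1)--(3) are necessary. In Section 6 we find the orbits and stabilisers of $\Gamma$, and deduce that the conditions are sufficient. Section 7 gives the combinatorial description, in the setting of the special twisted Yangians.

\bigskip
\noindent\textbf{\large Notations:} All algebras are over $\C$, and all modules are finite dimensional. We fix $N\geq2$ and put $n=\lfloor N/2\rfloor$, $V=\C^N$ and $i'=N+1-i$. The matrix units of $\End V$ are $E_{ij}$. Let $\U$ be the multiplicative group $1+u^{-1}\C[[u^{-1}]]$, and $\U_\rat$ its subgroup of rational functions. For $f\in\U$ we write $f^{(1)}$ for the coefficient of $u^{-1}$, and we set
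\[\langle f\rangle(u)=f(u)f(u-1)\cdots f(u-N+1).\]
For $a\in\C$ let $e_a(u)=(u-a+1)/(u-a)$. Then
\begin{equation}\tag{0.1}\label{eq:e}
e_a(u-j)=e_{a+j}(u),\qquad e_a(-u)=e_{1-a}(u)^{-1}.
\end{equation}
The $e_a$ form a basis of a free abelian group $\D\subset\U_\rat$. An element of $\U_\rat$ lies in $\D$ exactly when its divisor has degree zero on every coset of $\Z$ in $\C$.

\section{Blocks of algebras: a short review}

Let $B$ be any algebra. Its \emph{blocks} are the classes of the equivalence relation on simple modules generated by the existence of a non-split extension. We write $\Bl(B)$ for the set of blocks and $[M]$ for the block of a simple module $M$. A module \emph{lies in} a block if all of its composition factors do. Every module is a direct sum of modules which each lie in one block.

Call an algebra \emph{connected} if its only central idempotents are $0$ and $1$. The image of $B$ in the endomorphisms of an indecomposable module is connected. If $A$ is a connected finite dimensional quotient of $B$, then all $A$-modules lie in one block of $B$. The following standard fact allows us to specialise a parameter.

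\begin{lem}\label{lem:order}
Let $\Lambda$ be a $\C[[z]]$-algebra which is free of finite rank. If $\Lambda[z^{-1}]$ is connected, then so is $\Lambda/z\Lambda$.
\end{lem}

\begin{proof}
Lift a central idempotent of $\Lambda/z\Lambda$ to an idempotent $e\in\Lambda$. The direct summands $e\Lambda(1-e)$ and $(1-e)\Lambda e$ of $\Lambda$ vanish modulo $z$, so they are zero. Thus $e$ is central, and $e\in\{0,1\}$.
\end{proof}

\section{Representation theory of the Yangian}

The facts recalled here can be found in \cite{Mo2}. The Yangian $Y=Y(\gl_N)$ is generated by the coefficients of the series $t_{ij}(u)=\delta_{ij}+\sum_{r\geq1}t_{ij}^{(r)}u^{-r}$, subject to
\[(u-v)[t_{ij}(u),t_{pq}(v)]=t_{pj}(u)t_{iq}(v)-t_{pj}(v)t_{iq}(u).\]
Its coproduct is $\Delta t_{ij}(u)=\sum_p t_{ip}(u)\otimes t_{pj}(u)$, and the $t_{ij}^{(1)}$ span a copy of $\gl_N$. We write $T(u)=(t_{ij}(u))$. The quantum determinant $\qdet T(u)$ is central and group-like.

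For $\lambda\in\U^N$ let $L(\lambda)$ be the simple module generated by a vector on which $t_{ij}(u)$ vanishes for $i<j$ and $t_{ii}(u)$ acts by $\lambda_i(u)$. By Drinfeld's theorem, the finite dimensional simple modules are the $L(\lambda)$ for which
\[\lambda_i(u)/\lambda_{i+1}(u)=P_i(u+1)/P_i(u)\qquad(1\leq i<N)\]
for some monic polynomials $P_i$, the \emph{Drinfeld polynomials}. Let $\PP^+$ be the monoid of these $\lambda$ under componentwise multiplication. Its group of fractions is
\[\PP=\{\lambda\in\U^N:\lambda_i/\lambda_j\in\D\text{ for all }i,j\}.\]
The module $L(\lambda\nu)$ is a composition factor of $L(\lambda)\otimes L(\nu)$. The quantum determinant acts on $L(\lambda)$ by
\[q_\lambda(u)=\lambda_1(u)\lambda_2(u-1)\cdots\lambda_N(u-N+1).\]

We identify $f\in\U$ with $(f,\dots,f)\in\PP^+$. The corresponding module $\C_f$ is one dimensional. Let $e_{i,a}\in\PP$ have $e_a$ in position $i$ and $1$ elsewhere, and put $\omega_{i,a}=e_{1,a}\cdots e_{i,a}$. Each $\lambda\in\PP^+$ factorises as
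\begin{equation}\label{eq:factor}
\lambda=\lambda_N\prod_{i<N}\ \prod_{P_i(a)=0}\omega_{i,a},
\end{equation}
where roots are counted with multiplicity. The \emph{vector representation} $V(a)=L(e_{1,a})$ is the space $V$, with $t_{ij}(u)$ acting by $\delta_{ij}+E_{ij}/(u-a)$. The antisymmetric tensors give an embedding
\begin{equation}\label{eq:wedge}
L(\omega_{i,a})\subseteq V(a+i-1)\otimes\cdots\otimes V(a+1)\otimes V(a)\qquad(1\leq i\leq N).
\end{equation}
Note that $L(\omega_{N,a})=\C_{e_a}$.

\begin{defn}
Let $\QQ=\{\lambda\in\D^N:q_\lambda=1\}$ and $\Gamma=\PP/\QQ$. We write $\bar\lambda$ for the class of $\lambda$ in $\Gamma$, and $x_a$ for the class of $e_{1,a}$.
\end{defn}

\begin{lem}\label{lem:gamma}
The class of $e_{i,a}$ is $x_{a+i-1}$. The group $\Gamma$ is the quotient of the product of $\U$ and the free abelian group on the $x_a$ by the relations
\begin{equation}\label{eq:row}
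\bar e_a=x_ax_{a+1}\cdots x_{a+N-1}\qquad(a\in\C).
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:e}, and it implies \eqref{eq:row}. As $\PP=\U\cdot\D^N$, the elements $\bar f$ and $x_a$ generate $\Gamma$. Suppose that $f\prod_a e_{1,a}^{m_a}\in\QQ$. Its last component is $f$, so $f\in\D$. Using \eqref{eq:row} we may therefore assume that $f=1$. Then $\prod_a e_a^{m_a}=1$, and all the $m_a$ vanish.
\end{proof}

\section{The twisted Yangians: definition and simple modules}

\subsection*{Definitions and first properties}

We follow \cite{Mo1,MR}. In each type, $B$ is the subalgebra of $Y$ generated by the coefficients of the entries $s_{ij}(u)$ of a matrix $S(u)=G+\sum_{r\geq1}S^{(r)}u^{-r}$.

\emph{Types AI and AII.} In type AI put $\theta_i=1$ for all $i$. In type AII we have $N=2n$, and we put $\theta_i=-1$ for $i\leq n$ and $\theta_i=1$ for $i>n$. Define a transposition by $E_{ij}^t=\theta_i\theta_jE_{j'i'}$, and set
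\[S(u)=T(u)T^t(-u),\qquad G=1,\qquad\epsilon=1.\]
(The indices $-n,\dots,n$ of \cite{Mo1} are our $1,\dots,N$, in the same order.)

\emph{Type AIII.} Let $N=k+l$ with $0\leq l\leq k$, and set
\[S(u)=T(u)\,G\,T(-u)^{-1},\qquad G=\operatorname{diag}(1^k,(-1)^l),\qquad\epsilon=-1.\]

The algebra $B$ is a left coideal of $Y$. If $L$ is a $Y$-module and $M$ is a $B$-module, then $S(u)$ acts on $L\otimes M$ by the formula which defines it, with $T$ acting on $L$ and with $G$ replaced by the action of $S(u)$ on $M$. In types AI and AII this is the product $T(u)S(u)T^t(-u)$. In particular $\C_f\otimes M$ is the twist of $M$ by the automorphism $S(u)\mapsto f^\flat(u)S(u)$, where
\[f^\flat(u)=f(u)f(-u)^\epsilon.\]

Label the factors of $\End V\otimes\End V$ by $0$ and $1$, and let $P=\sum E_{ij}\otimes E_{ji}$. Put $P^*=-\sum E_{ij}^t\otimes E_{ji}$ in types AI and AII, and $P^*=P$ in type AIII. With denominators cleared, the \emph{reflection equation} satisfied by $S(u)$ is
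\begin{equation}\label{eq:refl}
\begin{split}
(u-v-P)\,S_0(u)\,&(u+v-P^*)\,S_1(v)\\
&=S_1(v)\,(u+v-P^*)\,S_0(u)\,(u-v-P).
\end{split}
\end{equation}
The coefficients of
\[c(u)=\qdet T(u)\,\big(\qdet T(N-1-u)\big)^\epsilon\]
lie in $B$ and generate its centre. Up to a fixed rational factor, $c(u)$ is the Sklyanin determinant; see \cite[(1.24)]{Mo1} and \cite[Section 3.2]{MR}. Clearly $\Delta c(u)=c(u)\otimes c(u)$.

Let $\h$ be the span of the elements $s_{ii}^{(1)}$. It is a subspace of the diagonal subalgebra of $\gl_N$. Write $\eta_1,\dots,\eta_N\in\h^*$ for the restrictions of the standard weights, and let $Q$ be the group generated by the differences $\eta_i-\eta_j$. The coefficients of $s_{ij}(u)$ have weight $\eta_i-\eta_j$.

In type AIII the $\eta_i$ form a basis of $\h^*$. In types AI and AII we have $\eta_{i'}=-\eta_i$, and the $\eta_i$ with $i>N-n$ form a basis. In these two types $2\eta_1\in Q$, and $\eta_1\notin Q$ if $N$ is even.

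\subsection*{Highest weights}

A \emph{highest weight vector} is a non-zero vector which is killed by the $s_{ij}(u)$ with $i<j$ and is an eigenvector for the $s_{ii}(u)$. Its \emph{highest weight} $\mu=(\mu_i)$ is the list of eigenvalues of
\[\begin{array}{lll}
s_{ii}(u),& n<i\leq N,&\text{in types AI and AII},\\[2pt]
(2u-N+i)s_{ii}(u)+\sum_{j>i}s_{jj}(u),\quad&1\leq i\leq N,\quad&\text{in type AIII}.
\end{array}\]
For $\lambda\in\PP$ define a tuple $\pi(\lambda)$, with the same range of indices, as follows. In types AI and AII put $\pi(\lambda)_i=\lambda_i(u)\lambda_{i'}(-u)$. In type AIII put
\begin{equation}\label{eq:pi}
\pi(\lambda)_i=\frac{\lambda_i(u)}{\lambda_i(N-i-u)}\ \prod_{j>i}\frac{\lambda_j(N-j+1-u)}{\lambda_j(N-j-u)}.
\end{equation}
The map $\pi$ is multiplicative, and every component of $\pi(f)$ equals $f^\flat$.

We also need a set $\E$ of basic simple modules. In types AI and AII it consists of the simple modules for $\mathfrak{o}_N$ and $\mathfrak{sp}_N$ respectively, pulled back along the evaluation map
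\[s_{ij}(u)\mapsto\delta_{ij}+(E_{ij}-E_{ij}^t)(u\pm\tfrac12)^{-1}.\]
The upper sign is for type AI. If the highest weight vector of $E\in\E$ has $\h$-weight $\sum_{i>N-n}\gamma_i\eta_i$, then
\begin{equation}\label{eq:mueval}
\mu(E)_i=\frac{u+\gamma_i\pm\frac12}{u\pm\frac12}\qquad(i>N-n).
\end{equation}
For odd $N$ the remaining component is $\mu(E)_{n+1}=1$.

In type AIII let $E_\gamma$ be the one dimensional module $S(u)\mapsto(uG+\gamma)/(u-\gamma)$. We take $\E=\{E_\gamma:\gamma\in\C\}$ if $l>0$, and $\E=\{E_0\}$ if $l=0$. The $\h$-weight of $E_\gamma$ is $\gamma(\eta_1+\dots+\eta_k)$, and
\begin{equation}\label{eq:mugamma}
\mu(E_\gamma)_i=\frac{2u(u+\gamma-l)}{u-\gamma}\quad(i\leq k),\qquad\mu(E_\gamma)_i=-2u\quad(i>k).
\end{equation}

We use the classification of the simple modules in the following form.

\begin{thm}[{\cite[Sections 3--6]{Mo1}, \cite[Section 4]{MR}}]\label{thm:simples}\

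(i) A simple $B$-module $M$ has a highest weight vector, unique up to a scalar. It is determined up to isomorphism by its highest weight $\mu(M)$.

(ii) For $\lambda\in\PP^+$ and $E\in\E$, the module $L(\lambda)\otimes E$ has a composition factor of highest weight $\pi(\lambda)\mu(E)$.

(iii) Every simple $B$-module is a composition factor of $L(\lambda)\otimes E$ for some $\lambda\in\PP^+$ and $E\in\E$.
\end{thm}

The factor in (ii) comes from the tensor product of the highest weight vectors. Part (iii) is the construction by which the sufficiency of the finite dimensionality criteria is proved in those papers. Twists by automorphisms $S(u)\mapsto f^\flat(u)S(u)$ are absorbed into $\lambda$. See also \cite[Chapter 4]{Mo2} for types AI and AII, and \cite{Lu} for type AIII.

\section{Tensoring with the vector representation}

Let $M\neq0$ be a $B$-module, and let $A$ be the image of $B$ in $\End M$. In this section $S(u)$ denotes the matrix with coefficients in $A$. The \emph{entries} of an element $\sum E_{ij}\otimes Z_{ij}$ of $\End V\otimes\End V\otimes A$ are the $Z_{ij}\in\End V\otimes A$. We put $\F=\C((v^{-1}))$.

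\begin{lem}\label{lem:dense}
Let $X,X'\in\End V\otimes\End V$, and assume that the entries of $X$ span $\End V$. Write
\[F(u)=(u-v+X)\,S_0(u)\,(u+v+X')=\sum_{r\geq-2}F_r\,u^{-r}.\]
Then the entries of the $F_r$ generate $\F\otimes\End V\otimes A$ as an $\F$-algebra.
\end{lem}

\begin{proof}
Let $\mathcal{A}$ be the algebra that they generate, and let
\[\mathcal{A}_0=\mathcal{A}\cap\big(\C[[v^{-1}]]\otimes\End V\otimes A\big).\]
By Nakayama's lemma, it is enough to show that $\mathcal{A}_0$ maps onto $\End V\otimes A$ under reduction modulo $v^{-1}$.

Each $F_r$ is a polynomial in $v$ of degree at most two. For $r\geq1$ the coefficient of $v^2$ is $-S_0^{(r)}$. So the entries of $v^{-2}F_r$ lie in $\mathcal{A}_0$, and their reductions generate $1\otimes A$.

The degree bound also shows that the sum
\[\sum_r F_r\,v^{-r}=X\,S_0(v)\,(2v+X')\]
converges $v^{-1}$-adically. Its entries lie in $\mathcal{A}$, because a subspace of a finite dimensional $\F$-space is closed. After division by $2v$ they lie in $\mathcal{A}_0$, and they reduce to the entries of $X(G\otimes1)$. These span $\End V\otimes1$, as $G$ is invertible.
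\end{proof}

\begin{prop}\label{prop:oneblock}
If $M$ is indecomposable, then $V(a)\otimes M$ lies in a single block for every $a\in\C$.
\end{prop}

\begin{proof}
On $V(a)$ the matrix $T(u)$ acts by $1+Z/(u-a)$, where $Z=\sum E_{ij}\otimes E_{ij}$. Note that $Z^2=NZ$. Hence $S(u)$ acts on $V(a)\otimes M$ by the value at $v=a$ of
\begin{equation}\label{eq:action}
\frac{(u-v+Z)\,S_0(u)\,(u+v+X')}{(u-v)(u+v-\kappa)}.
\end{equation}
Here $\kappa=0$ and $X'=-\sum E_{ij}^t\otimes E_{ij}$ in types AI and AII, while $\kappa=N$ and $X'=Z-N$ in type AIII.

The coefficients of \eqref{eq:action}, as a series in $u^{-1}$, are polynomials in $v$. They define a homomorphism
\[\C[v]\otimes B\longrightarrow\C[v]\otimes\End V\otimes A.\]
Let $\Lambda_0$ be its image. The denominator of \eqref{eq:action} is invertible in $\C[v]((u^{-1}))$, so $\Lambda_0$ is also generated by the entries of the coefficients of the numerator. By Lemma \ref{lem:dense}, $\Lambda_0$ has full rank over $\C[v]$.

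Put $z=v-a$ and $\Lambda=\C[[z]]\otimes_{\C[v]}\Lambda_0$. Then
\[\Lambda[z^{-1}]=\C((z))\otimes\End V\otimes A.\]
Since $M$ is indecomposable, $A$ is connected. Its centre is therefore local with residue field $\C$, and so $\Lambda[z^{-1}]$ is connected as well. By Lemma \ref{lem:order}, the algebra $\Lambda/z\Lambda=\Lambda_0/z\Lambda_0$ is connected. This algebra is a finite dimensional quotient of $B$, and $B$ acts on $V(a)\otimes M$ through it.
\end{proof}

\begin{thm}\label{thm:action}
There is an action of $\Gamma$ on $\Bl(B)$ with the following property. If $\lambda\in\PP^+$ and $M$ lies in the block $\bl$, then $L(\lambda)\otimes M$ lies in the block $\bar\lambda\cdot\bl$.
\end{thm}

\begin{proof}
For simple $M$, Proposition \ref{prop:oneblock} shows that $V(a)\otimes M$ lies in one block. Applied to a non-split extension of two simple modules, it shows that this block depends only on $[M]$. We obtain a map $X_a:\Bl(B)\to\Bl(B)$. By exactness, $V(a)\otimes M$ lies in $X_a(\bl)$ whenever $M$ lies in $\bl$.

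The twists $\C_f\otimes-$ define an action $f\mapsto\Phi_f$ of $\U$ on $\Bl(B)$, which commutes with the $X_a$. The modules $V(a)\otimes V(b)$ and $V(b)\otimes V(a)$ have the common composition factor $L(e_{1,a}e_{1,b})$, so $X_aX_b=X_bX_a$. Taking $i=N$ in \eqref{eq:wedge} gives
\[X_aX_{a+1}\cdots X_{a+N-1}=\Phi_{e_a}.\]
In particular each $X_a$ is invertible. By Lemma \ref{lem:gamma}, the assignments $x_a\mapsto X_a$ and $\bar f\mapsto\Phi_f$ define an action of $\Gamma$.

Finally, let $\lambda\in\PP^+$. By \eqref{eq:factor} and \eqref{eq:wedge}, $L(\lambda)$ is a composition factor of a module $\C_f\otimes V(a_1)\otimes\cdots\otimes V(a_m)$ with $\bar fx_{a_1}\cdots x_{a_m}=\bar\lambda$. So $L(\lambda)\otimes M$ lies in $\bar\lambda\cdot\bl$.
\end{proof}

\section{A necessary condition for blocks}

We begin with the construction of the invariant behind condition (2).

\begin{prop}\label{prop:rational}
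Let $M$ be a $B$-module with $\End_B(M)=\C$. Then there is a series $\rho\in\U$ such that $\rho(u)^{-1}S(u)$ acts on $M$ by a matrix of rational functions. The class of $\rho$ in $\U/\U_\rat$ is unique.
\end{prop}

\begin{proof}
Put
\begin{align*}
F(u)&=(u-v-P)S_0(u)(u+v-P^*),\\
F'(u)&=(u+v-P^*)S_0(u)(u-v-P).
\end{align*}
Let $\mathcal{J}$ be the space of all $J\in\F\otimes\End V\otimes\End M$ such that $F(u)J=JF'(u)$, where $J$ acts in the copy of $V$ labelled $1$. By \eqref{eq:refl} we have $S(v)\in\mathcal{J}$. This element is invertible, since its constant term is $G$.

If $J\in\mathcal{J}$, then $JS(v)^{-1}$ commutes with the entries of every coefficient of $F(u)$. By Lemma \ref{lem:dense} with $X=-P$, it commutes with $\End V\otimes A$. Hence it lies in $\F\otimes\End_B(M)=\F$. Thus $\mathcal{J}$ is one dimensional over $\F$.

The linear equations defining $\mathcal{J}$ have coefficients in $\C[v]$, so they have a non-zero solution over $\C(v)$. Therefore $S(v)$ is a scalar multiple of a rational matrix. We may take $\rho$ to be any diagonal entry of the matrix of $s_{11}(u)$ in a basis of $M$. Uniqueness is clear.
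\end{proof}

For any $B$-module, the generalised $\h$-weight spaces with weights in a given coset of $Q$ add up to a direct summand. So the weights of an indecomposable module lie in one coset, and we can make the following definition.

\begin{defn}
For a simple $B$-module $M$ set
\[\chi(M)=(c_M,r_M,w_M)\in\U\times(\U/\U_\rat)\times(\h^*/Q).\]
Here $c_M$ is the scalar by which $c(u)$ acts, $r_M$ is the class of $\rho$ in Proposition \ref{prop:rational}, and $w_M$ is the coset containing the weights of $M$.
\end{defn}

Each component of $\mu(M)$ is the product of $\rho$ and a non-zero rational function. So $r_M=r_{M'}$ if and only if one (equivalently, every) ratio $\mu(M)_i/\mu(M')_i$ is rational.

\begin{thm}\label{thm:necessary}
If the simple modules $M$ and $M'$ lie in the same block, then $\chi(M)=\chi(M')$.
\end{thm}

\begin{proof}
We may assume that $M\not\cong M'$ and that there is a non-split extension $W$ of one by the other. Then $\End_B(W)=\C$. The centre of $B$ therefore acts on $W$ by scalars, which gives $c_M=c_{M'}$. The weights of $W$ lie in one coset of $Q$, which gives $w_M=w_{M'}$. By Proposition \ref{prop:rational}, there is a single $\rho\in\U$ for which $\rho^{-1}S(u)$ is rational on $W$. It is then rational on both $M$ and $M'$, so $r_M=r_{M'}$.
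\end{proof}

We may now write $\chi(\bl)$ for a block $\bl$. Define a homomorphism $\chi$ from $\PP$ to the same group by
\[\chi(\lambda)=\Big(q_\lambda(u)\,q_\lambda(N-1-u)^\epsilon,\ \ \lambda_N^\flat\,\U_\rat,\ \ \sum_i\lambda_i^{(1)}\eta_i+Q\Big).\]
If $\lambda\in\QQ$, then the $\lambda_i^{(1)}$ are integers with sum zero, and $\lambda_N$ is rational. So $\chi$ factors through $\Gamma$. Using \eqref{eq:e} we find
\begin{equation}\label{eq:chi}
\begin{aligned}
\chi(\bar f)&=\big(\langle f^\flat\rangle,\ f^\flat\,\U_\rat,\ f^{(1)}(\eta_1+\dots+\eta_N)+Q\big),\\
\chi(x_a)&=\big(e_a\,e_{N-a}^{-\epsilon},\ 1,\ \eta_1+Q\big).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:equiv}
For $y\in\Gamma$ and $\bl\in\Bl(B)$ we have $\chi(y\cdot\bl)=\chi(y)\chi(\bl)$.
\end{lem}

\begin{proof}
It is enough to consider $\C_f\otimes M$ and $V(a)\otimes M$ with $M$ simple. For the first component, use $\Delta c(u)=c(u)\otimes c(u)$. For the second, note that $\C_f$ multiplies $S(u)$ by $f^\flat$, whereas in \eqref{eq:action} it is multiplied only by rational matrices. For the third, note that weights add under tensor products.
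\end{proof}

\section{Blocks of the twisted Yangian}

By Theorems \ref{thm:simples}(iii) and \ref{thm:action}, every $\Gamma$-orbit in $\Bl(B)$ contains a block $[E]$ with $E\in\E$. We now determine the stabilisers and the orbits.

\begin{lem}\label{lem:link}
Let $E,E'\in\E$ and $\lambda\in\PP$. If $\mu(E')=\pi(\lambda)\mu(E)$, then $[E']=\bar\lambda\cdot[E]$.
\end{lem}

\begin{proof}
Choose $\nu\in\PP^+$ with $\nu\lambda\in\PP^+$. By Theorem \ref{thm:simples}(i) and (ii), the modules $L(\nu\lambda)\otimes E$ and $L(\nu)\otimes E'$ have a common composition factor. Hence $\bar\nu\bar\lambda\cdot[E]=\bar\nu\cdot[E']$, and we can cancel $\bar\nu$.
\end{proof}

\begin{defn}
Let $K$ be the subgroup of $\Gamma$ generated by the elements $\bar f$ with $f^\flat=1$ and the elements $x_ax_{N-a}^\epsilon$ with $a\in\C$.
\end{defn}

\begin{prop}\label{prop:trivial}
The group $K$ acts trivially on $\Bl(B)$.
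\end{prop}

\begin{proof}
As $\Gamma$ is abelian, it is enough to show that $K$ fixes $[E]$ for each $E\in\E$. By Lemma \ref{lem:link}, we need only write each generator of $K$ as $\bar\lambda$ with $\pi(\lambda)=1$. For the generators $\bar f$ this is immediate.

In types AI and AII take $\lambda=e_{1,a}e_{N,1-a}$. Its class is $x_ax_{N-a}$. We have $\pi(\lambda)_N=e_{1-a}(u)e_a(-u)=1$, and the other components of $\pi(\lambda)$ are clearly $1$.

In type AIII, formulas \eqref{eq:pi} and \eqref{eq:e} give $\pi(e_{1,a})=(e_ae_{N-a},1,\dots,1)$. So we can take $\lambda=e_{1,a}e_{1,N-a}^{-1}$.
\end{proof}

\begin{prop}\label{prop:kernel}
The kernel of $\chi$ on $\Gamma$ is $K$.
\end{prop}

\begin{proof}
The inclusion $K\subseteq\ker\chi$ follows from Proposition \ref{prop:trivial} and Lemma \ref{lem:equiv}. Conversely, suppose that $y=\bar f\prod_a x_a^{m_a}$ lies in $\ker\chi$.

\textbf{Step 1}\ \ We show that, modulo $K$, we may take $f=1$. By \eqref{eq:chi}, the series $\varphi=f^\flat$ is rational and $\langle\varphi\rangle\in\D$. On each coset of $\Z$, the degree of the divisor of $\langle\varphi\rangle$ is $N$ times that of $\varphi$. So $\varphi\in\D$, say $\varphi=\prod_b e_b^{n_b}$.

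The identity $\varphi(-u)=\varphi(u)^\epsilon$ gives $n_{1-b}=-\epsilon n_b$. We also have $e_b^\flat=e_be_{1-b}^{-\epsilon}$. Pairing $b$ with $1-b$, we obtain
\[\varphi=h^\flat e_{1/2}^{\,d}\qquad\text{with }h\in\D\text{ and }d\in\{0,1\}.\]
If $\epsilon=1$, then $n_{1/2}=0$ and we take $d=0$.

Suppose that $\epsilon=-1$ and $d=1$. The coefficient of $u^{-1}$ in $\varphi$ is $2f^{(1)}$, and it is also $2h^{(1)}+1$. So $f^{(1)}\in\frac12+\Z$. The third component of $\chi(y)$ is then represented by a weight with non-integral coordinates in the basis $\eta_1,\dots,\eta_N$. Such a weight is not in $Q$, which is a contradiction.

Hence $d=0$ in all cases, and $(f/h)^\flat=1$. So $\bar f\equiv\bar h$ modulo $K$, and $\bar h$ is a product of elements $x_a^{\pm1}$ by \eqref{eq:row}.

\textbf{Step 2}\ \ Now let $y=\prod_a x_a^{m_a}\in\ker\chi$. The first component of $\chi(y)$ is $\prod_a e_a^{\,m_a-\epsilon m_{N-a}}$, so $m_{N-a}=\epsilon m_a$ for all $a$. Pairing $a$ with $N-a$ gives
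\[y\equiv x_{N/2}^{\,m}\pmod K,\qquad m=m_{N/2}.\]
If $\epsilon=-1$, then $m=0$ and we are done. So let $\epsilon=1$.

If $N$ is even, then the third component of $\chi(y)$ shows that $m\eta_1\in Q$. Thus $m$ is even, and $x_{N/2}^2$ is one of the generators of $K$.

If $N$ is odd, we use $e_{1/2}^\flat=1$. This shows that $K$ contains
\[\bar e_{1/2}=x_{1/2}\,x_{3/2}\cdots x_{N-1/2}.\]
The factors other than $x_{N/2}$ occur in pairs $x_ax_{N-a}$, and so $x_{N/2}\in K$.
\end{proof}

Let $H=\Z\eta_1+\dots+\Z\eta_N+\C(\eta_1+\dots+\eta_N)$. This is a subgroup of $\h^*$ containing $Q$.

\begin{prop}\label{prop:orbits}
Two blocks lie in the same $\Gamma$-orbit if and only if their weights are congruent modulo $H$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:equiv} and \eqref{eq:chi}, the class of the weights modulo $H$ is constant on each orbit. It therefore suffices to take $E,E'\in\E$ with weights congruent modulo $H$, and to show that $[E']\in\Gamma\cdot[E]$.

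\textbf{Types AI and AII}\ \ Here $H=\bigoplus_{i>N-n}\Z\eta_i$. So the parameters $\gamma_i$ of $E$ and $E'$ in \eqref{eq:mueval} differ by integers. Put $\lambda_i=\mu(E')_i/\mu(E)_i$ for $i>N-n$, and $\lambda_i=1$ for all other $i$. Then $\lambda\in\D^N$ and $\mu(E')=\pi(\lambda)\mu(E)$, and Lemma \ref{lem:link} applies.

\textbf{Type AIII}\ \ If $l=0$ there is nothing to prove. Otherwise let $E=E_\gamma$ and $E'=E_{\gamma'}$. Comparing the coefficients of $\eta_k$ and $\eta_{k+1}$ shows that $\gamma'-\gamma\in\Z$, so we may assume that $\gamma'=\gamma+1$. By \eqref{eq:mugamma},
\[\mu(E_{\gamma+1})_i/\mu(E_\gamma)_i=\begin{cases}e_{\gamma+1}\,e_{l-\gamma}&\text{if }i\leq k,\\1&\text{if }i>k.\end{cases}\]
For $\lambda=\omega_{k,a}$ and $i\leq k$, the product in \eqref{eq:pi} telescopes, and we get
\[\pi(\omega_{k,a})_i=e_a(u)/e_a(l-u)=e_a\,e_{l+1-a}.\]
The components with $i>k$ are $1$. Thus $\mu(E_{\gamma+1})=\pi(\omega_{k,\gamma+1})\mu(E_\gamma)$, and Lemma \ref{lem:link} applies again.
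\end{proof}

The classification now follows.

\begin{thm}\label{thm:main}
Let $B$ be a twisted Yangian of type AI, AII or AIII. Two finite dimensional simple $B$-modules $M$ and $M'$ lie in the same block if and only if the following conditions hold.
\begin{enumerate}
\item The Sklyanin determinant acts on $M$ and $M'$ by the same series.
\item The ratio $\mu(M)_N/\mu(M')_N$ is a rational function of $u$.
\item The $\h$-weights of $M$ and $M'$ are congruent modulo $Q$.
\end{enumerate}
\end{thm}

\begin{proof}
The three conditions say that $\chi(M)=\chi(M')$. They are necessary by Theorem \ref{thm:necessary}. Suppose that they hold. Since $Q\subseteq H$, Proposition \ref{prop:orbits} gives $[M']=y\cdot[M]$ for some $y\in\Gamma$. By Lemma \ref{lem:equiv}, $\chi(y)$ is trivial, and so $y\in K$ by Proposition \ref{prop:kernel}. Now $[M']=[M]$ by Proposition \ref{prop:trivial}.
\end{proof}

\begin{cor}\label{cor:torsor}
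The group $\Gamma/K$ acts freely on $\Bl(B)$. The orbits are as follows.
\begin{itemize}
\item[(i)] In type AII, and in type AIII with $l=0$, there is one orbit.
\item[(ii)] In type AI with $N\geq3$ there are two orbits, containing the trivial module and the spinor modules respectively.
\item[(iii)] In type AI with $N=2$, and in type AIII with $l>0$, the orbits are indexed by $\C/\Z$.
\end{itemize}
\end{cor}

\begin{proof}
By Lemma \ref{lem:equiv}, every stabiliser is contained in $\ker\chi=K$. By Proposition \ref{prop:orbits}, the orbits correspond to the classes modulo $H$ of the weights of the modules in $\E$.
\end{proof}

\section{Blocks of the special twisted Yangian}

The \emph{special twisted Yangian} $SB$ is the subalgebra of $B$ fixed by all the automorphisms $S(u)\mapsto f^\flat(u)S(u)$. There is a decomposition $B=Z(B)\otimes SB$, in which the centre $Z(B)$ is a polynomial algebra; see \cite[(1.30)]{Mo1} and \cite[Section 3.2]{MR}. Put $\bar\Gamma=\Gamma/K\bar\U$, where $\bar\U$ is the image of $\U$ in $\Gamma$.

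\begin{thm}\label{thm:special}
Restriction induces a bijection $\Bl(B)/\U\to\Bl(SB)$. The group $\bar\Gamma$ acts freely on $\Bl(SB)$, with orbits as in Corollary \ref{cor:torsor}. It is the abelian group generated by the $x_a$, for $a\in\C$, subject to
\begin{equation}\label{eq:abacus}
x_ax_{a+1}\cdots x_{a+N-1}=1,\qquad x_{-a}=x_a^{-\epsilon}.
\end{equation}
\end{thm}

\begin{proof}
A simple $B$-module is given by a character of $Z(B)$ and a simple $SB$-module. The centre acts by scalars on any non-split extension of non-isomorphic simple modules. Hence a block of $B$ is given by a character of $Z(B)$ and a block of $SB$.

Twisting by $f\in\U$ does not change the action of $SB$, and it multiplies $c(u)$ by $\langle f\rangle(u)\langle f\rangle(N-1-u)^\epsilon$. The map $f\mapsto\langle f\rangle$ is a bijection of $\U$. Moreover, every $c\in\U$ with $c(N-1-u)=c(u)^\epsilon$ has the form $d(u)d(N-1-u)^\epsilon$, as we see by taking $d$ to be the square root of $c$ in $\U$. So $\U$ acts transitively on the characters of $Z(B)$. This proves the first claim, and the second follows from Corollary \ref{cor:torsor}.

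By Lemma \ref{lem:gamma}, $\bar\Gamma$ is defined by the first relation in \eqref{eq:abacus} and the relations $x_ax_{N-a}^\epsilon=1$. The first relation implies that $x_{a+N}=x_a$, and so these two presentations are equivalent.
\end{proof}

\subsection*{Reflection geometry}

The relations \eqref{eq:abacus} describe an action of the infinite dihedral group generated by $a\mapsto a+N$ and $a\mapsto-a$. To picture this, take an abacus with one runner for each element of $\C/N\Z$. Each coset of $\Z$ thus has $N$ runners. Given $\lambda\in\PP^+$, place beads on the runners $a,a+1,\dots,a+i-1$ for each root $a$ of the $i$-th Drinfeld polynomial, counted with multiplicity. We record only the number of beads on each runner.

\begin{cor}
Let $\lambda,\nu\in\PP^+$ and $E\in\E$. Then $L(\lambda)\otimes E$ and $L(\nu)\otimes E$ lie in the same block of $SB$ if and only if their abaci are related by a sequence of the following moves.
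\begin{itemize}
\item[(i)] Add or remove one bead on each of the $N$ runners of a coset of $\Z$.
\item[(ii)] In types AI and AII, add or remove a pair of beads, one on runner $a$ and one on runner $-a$. In type AIII, move a bead from runner $a$ to runner $-a$.
\end{itemize}
\end{cor}

\begin{proof}
By \eqref{eq:factor} and Lemma \ref{lem:gamma}, the image of $\lambda$ in $\bar\Gamma$ is the product of the $x_a$ over its beads. Abaci modulo these moves form a commutative monoid, which is a group because of (i). By \eqref{eq:abacus} this group is $\bar\Gamma$. Now apply Theorem \ref{thm:special}.
\end{proof}

The structure of $\bar\Gamma$ can be read off from \eqref{eq:abacus}. It is a direct sum over the orbits of $a\mapsto-a$ on $\C/\Z$. A pair of distinct cosets $\pm a+\Z$ contributes $\Z^{N-1}$. The two cosets fixed by the reflection contribute the following groups.
\[\begin{array}{l|cc}
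&\Z&\frac12+\Z\\\hline
N=2n+1&\Z^n&\Z^n\\
N=2n,\ \text{types AI and AII}&\Z^{n-1}\oplus\Z/2\Z&\Z^n\\
N=2n,\ \text{type AIII}&\Z^n&\Z^{n-1}\oplus\Z/2\Z
\end{array}\]

\begin{example}
We show, in type AII, that none of the conditions in Theorem \ref{thm:main} can be omitted. Let $\bl_0$ be the block of the trivial module, and choose $a$ with $2a\notin\Z$.

By \eqref{eq:chi}, the block $x_a^2\cdot\bl_0$ differs from $\bl_0$ only in its central character.

Choose $f\in\U$ with $\langle f\rangle=e_a^{-2}$. The block $\bar fx_a^2\cdot\bl_0$ has the same central character and the same weight class as $\bl_0$. It is not equal to $\bl_0$, since $x_a^2\neq1$ in $\bar\Gamma$. So these two blocks are separated only by condition (2).

Finally, the simple $B$-module $V(N/2)$ has the same central character as the trivial module, and $S(u)$ is rational on both. Its weights lie in $\eta_1+Q\neq Q$, so it does not lie in $\bl_0$.
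\end{example}

\begin{thebibliography}{KLLPW}

\bibitem[AV]{AV} A.~Appel and B.~Vlaar, \emph{Trigonometric K-matrices for finite-dimensional representations of quantum affine algebras}, arXiv:2203.16503.

\bibitem[CM]{CM} V.~Chari and A.~Moura, \emph{Characters and blocks for finite-dimensional representations of quantum affine algebras}, Int. Math. Res. Not. (2005), 257--298.

\bibitem[EM]{EM} P.~Etingof and A.~Moura, \emph{Elliptic central characters and blocks of finite dimensional representations of quantum affine algebras}, Represent. Theory \textbf{7} (2003), 346--373.

\bibitem[KKOP]{KKOP} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{Simply laced root systems arising from quantum affine algebras}, Compos. Math. \textbf{158} (2022), 168--210.

\bibitem[KLLPW]{KLLPW} J.~Kamnitzer, A.~Labelle, A.~Leroux-Lapierre, T.~Pinet and A.~Weekes, \emph{Category $\mathcal{O}$ for truncated shifted Yangians and the bi-infinite Bott--Samelson variety}, arXiv:2607.04480.

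\bibitem[Lu]{Lu} K.~Lu, \emph{Twisted super Yangians of type AIII and their representations}, arXiv:2311.16373.

\bibitem[Mo1]{Mo1} A.~Molev, \emph{Finite-dimensional irreducible representations of twisted Yangians}, J. Math. Phys. \textbf{39} (1998), 5559--5600; arXiv:q-alg/9711022.

\bibitem[Mo2]{Mo2} A.~Molev, \emph{Yangians and classical Lie algebras}, Mathematical Surveys and Monographs \textbf{143}, Amer. Math. Soc., 2007.

\bibitem[MR]{MR} A.~Molev and E.~Ragoucy, \emph{Representations of reflection algebras}, Rev. Math. Phys. \textbf{14} (2002), 317--342; arXiv:math/0107213.

\bibitem[Mu]{Mu} A.~Mudrov, \emph{Irreducibility of fusion modules over twisted Yangians at generic point}, arXiv:math/0612738.

\bibitem[NS]{NS} E.~Neher and A.~Savage, \emph{Extensions and block decompositions for finite-dimensional representations of equivariant map algebras}, Transform. Groups \textbf{20} (2015), 183--228.

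\bibitem[Ol]{Ol} G.~Olshanski, \emph{Twisted Yangians and infinite-dimensional classical Lie algebras}, in: Quantum groups, Lecture Notes in Math. \textbf{1510}, Springer, 1992.

\bibitem[Se]{Se} P.~Senesi, \emph{A block decomposition of finite-dimensional representations of twisted loop algebras}, arXiv:0807.4116.

\bibitem[Sk]{Sk} E.~Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A \textbf{21} (1988), 2375--2389.

\bibitem[UK]{UK} \emph{Universal $K$-matrices for twisted Yangians}, preprint, arXiv:2612.39944.

\end{thebibliography}
\end{document}
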